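# The optimal observation time in the hyperbolic inverse source problem, and the necessity of the multiplier condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $f(x)$ in the source $R(x,t)f(x)$ of a wave equation from one partial Neumann measurement. Under the usual convexity condition we determine the exact threshold time for Lipschitz stability. It is half the observability time of the homogeneous equation and does not depend on $R$. In the ball we show that the convexity condition is also necessary, apart from a borderline case. In particular, the geometric control condition does not even imply uniqueness. The same construction shows that uniqueness fails in the parabolic problem with data at the initial time.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with outer normal $\nu$, and let $\Gamma\subset\partial\Omega$ be relatively open. For real $b\in L^\infty(\Omega)^n$ and $c\in L^\infty(\Omega)$ put
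$$P_0=\partial_t^2-\Delta-b\cdot\nabla,\qquad P=P_0-c .$$
For $f\in L^2(\Omega)$ consider
$$Pu=R(x,t)f(x)\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_t|_{t=0}=0, \tag{1}$$
where
$$R\in H^1(0,T;L^\infty(\Omega)),\qquad |R(\cdot,0)|\ge r_0>0. \tag{2}$$
We ask when the following estimate holds for all $f$:
$$\|f\|_{L^2(\Omega)}\le C\|\partial_t\partial_\nu u\|_{L^2(\Gamma\times(0,T))}. \tag{S}$$

### Known results

For $x_0\notin\overline\Omega$ let $\Gamma(x_0)=\{x\in\partial\Omega:(x-x_0)\cdot\nu>0\}$. Let $d_0$ and $d_1$ be the minimum and maximum of $|x-x_0|$ on $\overline\Omega$.

* The Carleman method of Bukhgeim and Klibanov [BK] led to Lipschitz stability in [PY, Y2, IY1]. Huang, Imanuvilov and Yamamoto [HIY, Theorem 1] prove (S) with observation on $\{(x-x_0)\cdot\nu\ge0\}$ for $T>(d_1^2-d_0^2)^{1/2}$.
* Stefanov and Uhlmann [SU] combine this method with Tataru's theorem and obtain sharp times for smooth coefficients. Their uniqueness theorem uses convex foliations that avoid $\partial\Omega\setminus\Gamma$. Their stability theorems concern waves in the whole space. Reflections at an unobserved boundary are not covered.
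* If $R=R(t)$, stability reduces to observability [Y1]. It therefore holds under the geometric control condition (GCC) of Bardos, Lebeau and Rauch [BLR].
* For parabolic equations, [HIY, Theorem 2] gives local Hölder stability from lateral Cauchy data and $u(\cdot,t_0)$, where $0<t_0<T$. For $t_0=0$, uniqueness is known when $R=R(t)$ [IY2, Theorem 3].

For general $R(x,t)$, three questions were, to my knowledge, open: the optimal time in (S), the sufficiency of GCC, and parabolic uniqueness for $t_0=0$.

### The optimal time

We use the following convexity condition.

**(C)** There is $\psi\in C^\infty(\overline\Omega)$ with positive definite Hessian such that $\partial_\nu\psi\le0$ on $\partial\Omega\setminus\Gamma$.

It holds with $\psi=|x-x_0|^2$ whenever $\Gamma\supset\Gamma(x_0)$.

Let $T_c=T_c(\Omega,\Gamma,b)$ be the infimum of those $T$ for which all finite energy Dirichlet solutions of $P_0w=0$ satisfy
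$$\|\nabla_{x,t}w(\cdot,0)\|_{L^2(\Omega)}\le C\big(\|\partial_\nu w\|_{L^2(\Gamma\times(-T,T))}+\|w\|_{L^2(\Omega\times(-T,T))}\big). \tag{W}$$
This is observability in time $2T$, up to a compact remainder.

A *billiard path* is a unit speed polygonal path in $\overline\Omega$ that meets $\partial\Omega$ only transversally and is reflected there by the law of optics. Let $L_0$ be the supremum of the lengths of billiard paths disjoint from $\overline\Gamma$. Let $L$ be the supremum of the lengths of generalized rays, in the sense of [BLR], that do not meet $\Gamma$ at a nondiffractive point. GCC means $L<\infty$.

**Theorem 1.** *Assume (C), (2) and $b,c\in L^\infty$.*

1. *If $T>T_c$, then (S) holds. The constant is uniform for $c$ in bounded subsets of $L^\infty(\Omega)$.*
2. *If $T<T_c$, then (S) fails, whatever $c$ and $R$ are.*
3. *We have $T_c\ge L_0/2$. If $b\in C^\infty(\overline\Omega)^n$ and $\partial\Omega$ has no contact of infinite order with its tangent lines, then $T_c\le L/2$.*
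4. *The data determine $f$ whenever $T>L_0/2$. If $\Gamma\supset\Gamma(x_0)$, they also do so whenever $T>d_1-d_0$.*

The upper bound in part 3 is the theorem of [BLR].

For $\Gamma=\Gamma(x_0)$, the observability inequality [HIY, Proposition 1] gives $T_c\le(d_1^2-d_0^2)^{1/2}$ for all $b\in L^\infty$. (Points where $(x-x_0)\cdot\nu=0$ play no role, since the boundary term in the Carleman estimate carries this factor.) So Theorem 1 contains [HIY, Theorem 1] and replaces its time by the optimal one, under the same assumptions on $b$, $c$ and $R$.

**Example.** Let $\Omega$ be the unit ball with $n\ge2$, let $b$ be smooth, and let $\Gamma=\Gamma(x_0)$ with $|x_0|=D>1$. The time required in [HIY] is $2\sqrt D$, which is unbounded in $D$. We show that the exact threshold is
$$T_c=\max\{2,\ 3\sqrt{1-D^{-2}}\}<3. \tag{3}$$

**Corollary.** *Assume (C) and $T>T_c$. Let $u_q$ solve $P_0u_q+qu_q=0$ with initial and Dirichlet data independent of $q$. Fix $p\in L^\infty(\Omega)$ such that $R=u_p$ satisfies (2). Then, uniformly for $\|q\|_{L^\infty}\le M$,*
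$$\|p-q\|_{L^2(\Omega)}\le C\|\partial_t\partial_\nu(u_p-u_q)\|_{L^2(\Gamma\times(0,T))}.$$

Indeed, $u_q-u_p$ solves (1) with $c=-q$, $R=u_p$ and $f=p-q$.

### Necessity of the hypotheses

Let $B$ be the unit ball. If $\Gamma\subset\partial B$ contains a closed hemisphere, then it contains some $\Gamma(x_0)$, and Theorem 1 applies. The converse holds up to taking a closure.

**Theorem 2.** *Let $n\ge2$, and suppose that $\overline\Gamma\subset\partial B$ contains no closed hemisphere. Then there are real functions $f\in C^\infty(\overline B)$ and $u,R\in C^\infty(\overline B\times\mathbb R)$, with all derivatives bounded, such that $f\not\equiv0$, $R(\cdot,0)=1$,*
$$u_{tt}-\Delta u=Rf,\qquad u|_{\partial B}=0,\qquad u|_{t=0}=u_t|_{t=0}=0,$$
*and $u$ vanishes for all time in a fixed neighbourhood of $\overline\Gamma$. There are such sets $\Gamma$ that satisfy GCC and omit only $n+1$ arbitrarily small caps.*

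**Theorem 3.** *Let $\Omega\subset\mathbb R^n$ be a bounded domain, $n\ge1$. Let $T,\varepsilon>0$ and $N\in\mathbb N$. Then there are real functions $f\in C_c^\infty(\Omega)\setminus\{0\}$ and $u,R\in C^\infty(\overline\Omega\times[0,T])$ such that*
$$u_t-\Delta u=Rf,\qquad u|_{t=0}=0,\qquad R(\cdot,0)=1,\qquad\|R-1\|_{C^N}<\varepsilon,$$
*and $u$ vanishes near $\partial\Omega\times[0,T]$.*

Thus the assumption $t_0>0$ in [HIY, Theorem 2] cannot be removed, even for uniqueness from the full Cauchy data.

We do not decide the case $T=T_c$, or the case where $\overline\Gamma$ contains a closed hemisphere but $\Gamma$ does not. The constant in (S) is not explicit. Theorems 2 and 3 concern the linear source problem only.

### Methods

The combination of Tataru's theorem with a short-time Carleman estimate is due to [SU], and the compactness step follows [PY, Y2]. The new point in Theorem 1 is that a reflected ray tangent to a level set of $\psi$ stays above that level until it reaches $\Gamma$. Unique continuation along such rays therefore costs no more time than observability.

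The counterexamples superpose waves of increasing frequency, in the tradition of Alinhac and Baouendi [AB]. Liao, Lü and Zhang [LLZ] recently showed, on specially constructed domains, that GCC does not imply interior observability with a time-dependent potential. They also use a correction whose denominator is a sum of squares. In our problem the residual must be divisible by a function of $x$ alone, and the domain is prescribed. We achieve this by choosing the amplitudes at random.

## 2. Quoted results

**(F1) Energy estimates** [LLT]. For a source in $L^1_tL^2_x$ and Cauchy data in $H_0^1\times L^2$, the Dirichlet problem for $P$ has a unique solution $z\in C_tH^1_0\cap C^1_tL^2$. On bounded time intervals, its norm and $\|\partial_\nu z\|_{L^2}$ are bounded by the norms of the data, uniformly for bounded $b,c$. The propagation speed is at most one.

**(F2) Unique continuation** ([T]; see also [LL]). Let $O\subset\mathbb R^n$ be open, and let $b,c\in L^\infty(O)$ be independent of $t$. Suppose $y\in H^1_{\rm loc}(O\times(-T,T))$ solves $Py=0$ and vanishes on $\omega\times(-T,T)$, with $\omega\subset O$ open. Then $y=0$ where $|t|+d_O(x,\omega)<T$. Here $d_O$ is the path distance in $O$.

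**(F3) Billiards** [CFS, Chapter 6]. Almost every $(x,\xi)\in\Omega\times S^{n-1}$ generates a billiard path defined for all $t\in\mathbb R$. The billiard flow preserves Lebesgue measure on $\Omega\times S^{n-1}$.

**(F4) Gaussian beams** ([R]; see also [MZ]). Let $\gamma:[-T,T]\to\overline\Omega\setminus\overline\Gamma$ be a billiard path with $\gamma(0),\gamma(\pm T)\in\Omega$. There are complex Dirichlet solutions $w_\lambda$ of $w_{tt}=\Delta w$ with $\|\nabla_{x,t}w_\lambda(\cdot,0)\|_{L^2}=1$ and the following properties as $\lambda\to\infty$. Both norms on the right of (W) tend to zero. Whenever $\gamma(t)\in\Omega$,
$$\nabla_{x,t}w_\lambda(\cdot,t)=(\dot\gamma(t),-1)\,g_{\lambda,t}+o_{L^2}(1),\qquad |g_{\lambda,t}(x)|\le C\lambda^{n/4}e^{-\lambda|x-\gamma(t)|^2/C}.$$

**(F5) Geometric control** [BLR, §3]. If $b$ is smooth and there are no contacts of infinite order, then (W) holds for $2T>L$.

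## 3. Uniqueness: part 4 of Theorem 1

Multiplying $\psi$ by a constant, we assume $\psi''\ge4I$. Put $\varphi(x,t)=\psi(x)-t^2$. We first prove a Carleman estimate of classical type.

**Lemma 4.** *Let $\mathcal K$ be a compact subset of $\{(x,t)\in\overline\Omega\times\mathbb R:|\nabla\psi(x)|>2|t|\}$. Let $v\in C_tH_0^1\cap C^1_tL^2$ be supported in $\mathcal K$, with $Pv\in L^2$ and $\partial_\nu v=0$ on $\Gamma\times\mathbb R$. Then, for large $\tau$ and with $C$ independent of $\tau$,*
$$\int_\Omega|v_t(x,0)|^2e^{2\tau\psi}dx\le C\iint|Pv|^2e^{2\tau\varphi}dx\,dt .$$

*Proof.* By mollification in $t$ and elliptic regularity, we may assume $v\in H^2$, after enlarging $\mathcal K$ slightly. Put
$$w=e^{\tau\varphi}v,\qquad X=\nabla\psi\cdot\nabla+2t\partial_t,\qquad a=|\nabla\psi|^2-4t^2 .$$
Then $e^{\tau\varphi}(\Delta v-v_{tt})=P_1w+P_2w-6\tau w$, where
$$P_1w=\Delta w-w_{tt}+\tau^2aw,\qquad P_2w=-\tau\big(2Xw+(\Delta\psi-4)w\big).$$
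Integration by parts gives
$$\begin{aligned}
-2\iint(\Delta w-w_{tt})Xw&=\iint\big[2\psi''(\nabla w,\nabla w)-4w_t^2-(\Delta\psi+2)(|\nabla w|^2-w_t^2)\big]\\
&\qquad-\iint_{\partial\Omega\times\mathbb R}\partial_\nu\psi\,(\partial_\nu w)^2,\\
-\iint(\Delta w-w_{tt})(\Delta\psi-4)w&=\iint\big[(\Delta\psi-4)(|\nabla w|^2-w_t^2)-\tfrac12(\Delta^2\psi)w^2\big],\\
-\iint aw\big(2Xw+(\Delta\psi-4)w\big)&=\iint(Xa+6a)w^2 .
\end{aligned}$$
The boundary contribution is nonnegative by (C). The gradient terms add up to
$$2\psi''(\nabla w,\nabla w)-6|\nabla w|^2+2w_t^2\ge2|\nabla_{x,t}w|^2 .$$
On $\mathcal K$ we have $Xa+6a\ge14|\nabla\psi|^2-40t^2\ge4|\nabla\psi|^2>0$.

Now use $\|P_1w+P_2w\|^2\ge2\iint P_1w\,P_2w$. For large $\tau$ the lower order terms, including those with $b$ and $c$, can be absorbed. Hence
$$\iint(\tau|\nabla_{x,t}v|^2+\tau^3v^2)e^{2\tau\varphi}\le C\iint|Pv|^2e^{2\tau\varphi}. \tag{4}$$
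Finally,
$$\frac{d}{dt}\int_\Omega|\nabla_{x,t}v|^2e^{2\tau\varphi}=\int_\Omega\big(2\tau\varphi_t|\nabla_{x,t}v|^2+2v_t(v_{tt}-\Delta v)-4\tau v_t\nabla\psi\cdot\nabla v\big)e^{2\tau\varphi}.$$
Integrate this over $t<0$ and apply (4). ∎

Let $u$ solve (1), and let $y$ be the odd extension of $u_t$ to $(-T,T)$. It is the finite energy Dirichlet solution of
$$Py=F,\qquad y(\cdot,0)=0,\qquad y_t(\cdot,0)=R(\cdot,0)f, \tag{5}$$
where $F$ is the odd extension of $R_tf$. Thus $|F(x,t)|\le r(t)|f(x)|$ with $r\in L^2(-T,T)$.

Suppose that $\partial_\nu y=0$ on $\Gamma\times(-T,T)$ but $f\ne0$. Put
$$K=\operatorname{supp}f,\qquad m=\max_K\psi,\qquad O=\{x\in\Omega:\psi(x)>m\}.$$
Then $Py=0$ in $O\times(-T,T)$.

**Step 1: short paths from $O$ to $\Gamma$.** Let $\ell=L_0/2$ in the first case of part 4. In the second case let $\ell=d_1-d_0$ and $\psi=2|x-x_0|^2$. In both cases $\ell<T$.

We claim that a dense set of points of $O$ can be joined to $\overline\Gamma$ by billiard paths of length at most $\ell$ on which $\psi>m$.

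Consider the first case with $n\ge2$. Given $x\in O$, choose a unit vector $\xi\perp\nabla\psi(x)$. By (F3) there are $(x',\xi')$ arbitrarily close to $(x,\xi)$ that generate a complete billiard path $\gamma$ and satisfy
$$\psi(x')-\ell\,|\xi'\cdot\nabla\psi(x')|>m. \tag{6}$$
Let $t_*$ be a time of least modulus at which $\gamma$ meets $\overline\Gamma$. By the definition of $L_0$, it exists and $|t_*|\le\ell$.

The function $\psi\circ\gamma$ is convex on each segment. At a reflection outside $\overline\Gamma$, with incoming velocity $\dot\gamma_-$, its derivative jumps by
$$-2(\dot\gamma_-\cdot\nu)\,\partial_\nu\psi\ge0 .$$
So $\psi\circ\gamma$ is convex on $[-|t_*|,|t_*|]$. It lies above its tangent at $0$, and hence exceeds $m$ by (6).

In the first case with $n=1$, there are two possibilities. If $\Gamma$ is one endpoint, then $\psi$ increases towards it and $\ell=|\Omega|$. If $\Gamma$ consists of both endpoints, then $\ell=|\Omega|/2$. We then take $\psi$ from the outset to be twice the squared distance to the midpoint, and move to the nearest endpoint.

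In the second case, follow the ray from $x$ directed away from $x_0$. By Sard's theorem it meets $\partial\Omega$ transversally for almost every $x$. Its first boundary point then belongs to $\Gamma(x_0)$ and lies within distance $d_1-d_0$ of $x$. Since $\psi$ increases along this ray, the claim follows.

**Step 2: $y=0$ in $O$ for small times.** For $x\in O$, let $d(x)$ be the infimum of the lengths of paths in $O$ from $x$ to a point of $\Gamma\cap\{\psi>m\}$. Cut the corners of the paths of Step 1 and move their endpoints slightly. This gives $d\le\ell$ on a dense subset of $O$, and hence on all of $O$.

Near a point of $\Gamma\cap\{\psi>m\}$ the Cauchy data of $y$ vanish. So the extension of $y$ by zero solves $Py=0$ over a small ball $V$ about that point. Applying (F2) in $O\cup V$, with $\omega=V\setminus\overline\Omega$, we get
$$y=0\quad\text{in }O\times(-\delta,\delta),\qquad\delta=T-\ell>0. \tag{7}$$

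**Step 3: crossing the level $\psi=m$.** The support of an $L^2$ function has no isolated points, and a critical point of $\psi$ is a strict local minimum. Therefore $\nabla\psi\ne0$ on $K\cap\{\psi=m\}$.

Let $\theta$ be smooth and nondecreasing, equal to $0$ below $m-2\epsilon$ and to $1$ above $m-\epsilon$. Put $v=\theta(\varphi)y$ for $|t|<\delta$. By (7) and finite propagation speed, on $\operatorname{supp}v$ we have
$$m-2\epsilon\le\psi\le m,\qquad \operatorname{dist}(x,K)\le|t|\le\sqrt{2\epsilon}.$$
These sets shrink to $(K\cap\{\psi=m\})\times\{0\}$ as $\epsilon\to0$. So Lemma 4 applies to $v$ for a fixed small $\epsilon$.

We have $Pv=\theta(\varphi)F+[P,\theta(\varphi)]y$. The commutator term belongs to $L^2$ and is supported in $\{\varphi\le m-\epsilon\}$. Also $0\le\theta(\varphi)\le\theta(\psi)$. Thus $I_\tau=\int_\Omega\theta(\psi)^2f^2e^{2\tau\psi}dx$ satisfies
$$r_0^2I_\tau\le C\Big(\int_{-T}^Tr(t)^2e^{-2\tau t^2}dt\Big)I_\tau+Ce^{2\tau(m-\epsilon)} .$$
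The integral in parentheses tends to zero as $\tau\to\infty$. Hence $I_\tau\le Ce^{2\tau(m-\epsilon)}$ for all large $\tau$. This forces $f=0$ on $\{\psi>m-\epsilon\}$, contradicting the definition of $m$. ∎

## 4. The threshold: parts 1–3 of Theorem 1

### Part 3

The upper bound is (F5). For the lower bound, we must show that (W) fails if $2T<L_0$, although $b$ is merely bounded.

There is a path $\gamma$ as in (F4), and all nearby initial conditions also give such paths. By (F3) and Fubini's theorem, we can choose $\gamma$ so that $\gamma(t)$ is a Lebesgue point of $b$ for almost every $t$. For these $t$,
$$\|(b-b(\gamma(t)))g_{\lambda,t}\|_{L^2(\Omega)}\to0 .$$
Put $\beta(t)=b(\gamma(t))\cdot\dot\gamma(t)$. By (F4) and dominated convergence,
$$b\cdot\nabla w_\lambda+\beta\,\partial_tw_\lambda\to0\quad\text{in }L^2(\Omega\times(-T,T)).$$

Choose a smooth $\beta_\epsilon$ with $|\beta_\epsilon|\le\|b\|_\infty$ and $\|\beta-\beta_\epsilon\|_{L^2(-T,T)}\le\epsilon$. Put $A(t)=\exp(-\frac12\int_0^t\beta_\epsilon)$. Then $A$ is bounded independently of $\epsilon$, and
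$$P_0(Aw_\lambda)=A''w_\lambda+A(\beta-\beta_\epsilon)\partial_tw_\lambda+o_{L^2}(1).$$
So $\limsup_\lambda\|P_0(Aw_\lambda)\|_{L^2}\le C\epsilon$.

Let $\tilde w_\lambda$ be the Dirichlet solution of $P_0\tilde w_\lambda=0$ with the same Cauchy data as $Aw_\lambda$ at $t=0$. For $\tilde w_\lambda$, the left side of (W) tends to $1$. By (F1), the upper limit of the right side is at most $C\epsilon$. As $\epsilon$ is arbitrary, (W) fails. ∎

### A compactness lemma

Write $\Sigma=\Gamma\times(0,T)$ and $\Lambda_cf=\partial_\nu y|_\Sigma$, with $y$ as in (5). Let $\mathcal Sh$ be the Dirichlet solution of $P_0w=0$ with Cauchy data $(0,h)$. It is odd in $t$.

**Lemma 5.** *Suppose $f_k\rightharpoonup f$ in $L^2$ and $c_k\to c$ weak-star in $L^\infty$. Then $\Lambda_{c_k}f_k\rightharpoonup\Lambda_cf$ in $L^2(\Sigma)$. If $f=0$, then*
$$\|\Lambda_{c_k}f_k-\partial_\nu\mathcal S(R(\cdot,0)f_k)\|_{L^2(\Sigma)}\to0. \tag{8}$$

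*Proof.* The corresponding solutions $y_k$ are bounded in $H^1(\Omega\times(0,T))$, hence precompact in $L^2$. Along any $L^2$-convergent subsequence we can pass to the weak limit in $P_0y_k=c_ky_k+R_tf_k$. By (F1), the limit is the solution $y$ for $(c,f)$, and the normal derivatives converge weakly. This proves the first assertion, and shows that $y_k\to y$ in $L^2$.

Let $f=0$. The function $y_k-\mathcal S(R(\cdot,0)f_k)$ has zero Cauchy data. Its image under $P_0$ is $c_ky_k+R_tf_k$, and $c_ky_k\to0$ in $L^2$. It therefore suffices to prove the following. For $G\in L^1(0,T;L^\infty)$, let $z$ solve $P_0z=Gf$ with zero Cauchy and Dirichlet data. Then $f\mapsto\partial_\nu z$ is compact from $L^2(\Omega)$ to $L^2(\Sigma)$.

This operator has norm at most $C\|G\|_{L^1L^\infty}$. By linearity and density we may take $G=\phi(t)g(x)$, with $\phi\in C_c^\infty(0,T)$ and $g\in L^\infty$. All time derivatives of $z$ are then finite energy solutions. Elliptic regularity bounds $z$ in $C^1([0,T];H^2(\Omega))$. So $\partial_\nu z$ is bounded in $H^1(0,T;H^{1/2}(\partial\Omega))$, which embeds compactly in $L^2$. ∎

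### Part 1

Let $T>T_c$, and suppose the uniform estimate fails. Then there are bounded $c_k$ and unit vectors $f_k\in L^2$ with $\Lambda_{c_k}f_k\to0$. Pass to weak limits $c$ and $f$.

Lemma 5 gives $\Lambda_cf=0$. Since $T>T_c\ge L_0/2$, part 4 gives $f=0$.

Put $h_k=R(\cdot,0)f_k$. By (8), $\partial_\nu\mathcal Sh_k\to0$ in $L^2(\Sigma)$. By Rellich's theorem, $\mathcal Sh_k\to0$ in $L^2$. As $\mathcal Sh_k$ is odd, (W) yields $h_k\to0$ in $L^2$. This contradicts $\|h_k\|\ge r_0$. ∎

### Part 2

Suppose (S) holds in time $T$ for some $c$ and $R$. By (8),
$$h_k\rightharpoonup0\ \text{ and }\ \|\partial_\nu\mathcal Sh_k\|_{L^2(\Sigma)}\to0\quad\Longrightarrow\quad\|h_k\|_{L^2}\to0. \tag{9}$$
We show that (W) holds for every $T'>T$, so that $T_c\le T$.

If not, there are solutions $w_k$ of unit initial energy for which both norms on the right of (W), taken over $(-T',T')$, tend to zero. Their Cauchy data at any fixed time tend weakly to zero. For $|t_0|<T'-T$,
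$$w_k(\cdot,t_0+t)-w_k(\cdot,t_0-t)=\mathcal S\big(2\partial_tw_k(\cdot,t_0)\big)(\cdot,t).$$
So (9) gives $\|\partial_tw_k(\cdot,t_0)\|_{L^2}\to0$.

Take a nonzero cutoff $\phi(t)\ge0$ supported in $|t|<T'-T$. Dominated convergence gives $\iint\phi|\partial_tw_k|^2\to0$. Testing $P_0w_k=0$ with $\phi w_k$ then gives $\iint\phi|\nabla w_k|^2\to0$. But by (F1) the energy of $w_k$ is bounded below on $(-T',T')$, a contradiction. ∎

### Proof of (3)

The unobserved set is a closed cap of angular radius $\alpha=\arccos(1/D)<\pi/2$. Gliding rays in it have length at most $2\alpha<4$.

A billiard path lies in a plane through the origin. Its reflection points advance by a constant angle $\vartheta\in(0,\pi]$, and its chords have length $2\sin(\vartheta/2)$. Suppose it has $k$ reflections, all in the cap. If $k\le1$, its length is at most $4$. If $k\ge2$, then $(k-1)\vartheta\le2\alpha$, so its length is at most
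$$2(k+1)\sin\frac{\alpha}{k-1}\le6\sin\alpha .$$
For $k=3$ this inequality follows from $\cos(\alpha/2)>2/3$. For $k\ge4$ it follows from $10\alpha/3\le12\alpha/\pi\le6\sin\alpha$.

The values $4$ and $6\sin\alpha$ are approached by paths avoiding $\overline\Gamma$ with one and two reflections respectively. Hence $L_0=L=\max\{4,6\sin\alpha\}$, and part 3 gives (3). ∎

## 5. From approximate solutions to counterexamples

From now on there are no lower order terms, and $c$ denotes small positive constants. Let $\mathcal L=\partial_t^m-\Delta$ with $m\in\{1,2\}$. Time ranges over $\mathbb R$ or $[0,T]$. Put
$$\lambda_k=2^k,\qquad\rho(x)=1-|x|,\qquad JF=(F,\nabla F)\in\mathbb R^{n+1}.$$

Let $G_k$ be a sequence of smooth functions of $x\in\overline B$, and possibly of $t$. We call it *moderate* if each derivative is bounded by $C\lambda_k^N$ for some $C,N$ depending on the derivative. We call it *negligible* if $|\partial^\alpha G_k|\le C_{\alpha,N}(\rho/\lambda_k)^N$ for all $\alpha$ and $N$.

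**Lemma 6.** *Let $K_k\subset\overline B$, $k\ge k_0$, be increasing compact sets that meet $B$. For $k\ge k_0$ and $1\le i\le M$, suppose that*
$$\mathcal Lu_{k,i}=F_{k,i}(x)+E_{k,i}(x,t)+E'_{k,i}(x,t),$$
*where all four functions are real, smooth and supported in $\{x\in K_{k+1}\}$. Assume:*

* *(a) $u_{k,i}$, $F_{k,i}$ and $E'_{k,i}$ are moderate, and $E_{k,i}$ is negligible.*
* *(b) All $E'_{k,i}$ are supported over one compact set $K'\subset K_{k_0}\cap B$.*
* *(c) $u_{k,i}=0$ on $\partial B$. At $t=0$, we have $\partial_t^ju_{k,i}=0$ for $j<m$, and $\partial_t^jE_{k,i}=\partial_t^jE'_{k,i}=0$ for $j\le2$.*
* *(d) For each $x\in K_k\cap B$, some $n+1$ of the vectors $JF_{k,i}(x)$ have determinant of modulus at least $c(\rho(x)/\lambda_k)^A$, with $c,A>0$ fixed.*

*Then there are real smooth $f\not\equiv0$, $u$ and $R$, with all derivatives bounded, such that $\mathcal Lu=Rf$ and $R(\cdot,0)=1$. The function $u$ has zero initial and Dirichlet data. The functions $u$, $f$ and $R-1$ vanish for $x\notin\bigcup_kK_k$. If all $E'_{k,i}=0$, then $R-1$ can be made arbitrarily small in any given $C^N$ norm.*

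*Proof.* **Amplitudes.** For $N\ge1$ put
$$e_N(k)=\lambda_k^{-k}+\max_{i,\ |\alpha|\le N}\ \sup\big(\rho^{-N}|\partial^\alpha E_{k-1,i}|\big)^{1/N},$$
with $E_{k_0-1,i}=0$. For each $N$, this sequence decays faster than every power of $\lambda_k^{-1}$. Choose $c_N>0$ with $c_Ne_N(k)\le(2\lambda_k)^{-N}$ for all $k$, and set $a_k=\sum_Nc_Ne_N(k)$.

Then $0<a_k\le\lambda_k^{-1}$, and $a_k$ decays faster than every power of $\lambda_k^{-1}$. Since $e_N(k)\le a_k/c_N$,
$$|\partial^\alpha E_{k,i}|\le C_{\alpha,N}(\rho\,a_{k+1})^N\qquad\text{for all }\alpha,N. \tag{10}$$

Fix $k_1\ge k_0$, taking $k_1=k_0$ unless all $E'_{k,i}$ vanish. Let $\xi_{k,i}$ be independent and uniformly distributed in $[-1,1]$. Define
$$(f,\ u^0,\ E)=\sum_{k\ge k_1}\sum_ia_k\xi_{k,i}\,(F_{k,i},\ u_{k,i},\ E_{k,i}+E'_{k,i}).$$
These series converge with all derivatives, with bounds independent of $\xi$ and $k_1$. We have $\mathcal Lu^0=f+E$.

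**A lower bound for $Jf$.** Put $A'=A+n+1$. Fix $k\ge k_1$ and $x\in K_k\cap B$. Condition on all coefficients except the $n+1$ supplied by (d). Then $Jf(x)$ is uniformly distributed on a parallelepiped of volume at least $c(\rho a_k)^{A'}$. Hence
$$\mathbb P(|Jf(x)|\le\epsilon)\le C\epsilon^{n+1}(\rho(x)a_k)^{-A'} .$$

For $l\ge1$ and $0<\delta<1$ put $\epsilon_{k,l}=\delta(2^{-l}a_k)^{A'+1}$. The set $K_k\cap\{\rho\ge2^{-l}\}$ contains an $\epsilon_{k,l}$-net with at most $C\epsilon_{k,l}^{-n}$ points. The map $Jf$ has a deterministic Lipschitz bound. So if $|Jf|\le\epsilon_{k,l}$ somewhere on this set, then $|Jf|\le C\epsilon_{k,l}$ at a point of the net. This event has probability at most
$$C\epsilon_{k,l}(2^{-l}a_k)^{-A'}=C\delta\,2^{-l}a_k .$$
For a small $\delta$ independent of $k_1$, the sum over $k$ and $l$ is less than one. We can therefore fix $\xi$ so that
$$D:=f^2+|\nabla f|^2\ge c(\rho a_k)^{2A'+2}\quad\text{on }K_k\cap B,\text{ for all }k\ge k_1, \tag{11}$$
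with $c$ independent of $k_1$. In particular $f\not\equiv0$.

**Division.** Define $E_{k,i}/D$ to be zero off $K_{k+1}$. By (10) and (11), each of its derivatives is $O((\rho a_{k+1})^N)$ for every $N$. So it is smooth up to $\partial B$ and vanishes there. The quotients $E'_{k,i}/D$ are moderate, because $D>0$ on $K'$.

Thus $H=E/D$, defined term by term, is smooth with bounded derivatives. It vanishes on $\partial B$, and $\partial_t^jH=0$ at $t=0$ for $j\le2$. Now
$$\mathcal L(\tfrac12f^2H)=\tfrac12f^2\mathcal LH-2f\nabla f\cdot\nabla H-(f\Delta f+|\nabla f|^2)H .$$
Add this to $\mathcal Lu^0=f+(f^2+|\nabla f|^2)H$. The terms $|\nabla f|^2H$ cancel, and every remaining term contains a factor $f$. So $\mathcal Lu=Rf$ with
$$u=u^0+\tfrac12f^2H,\qquad R=1+fH+\tfrac12f\mathcal LH-2\nabla f\cdot\nabla H-H\Delta f .$$
These functions have the stated initial values, boundary values and supports. If all $E'_{k,i}=0$, then $\|H\|_{C^N}\le C_N\sum_{k\ge k_1}a_k$, which tends to zero as $k_1\to\infty$. ∎

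## 6. Proof of Theorem 2

### Step 1: tubes that contain each other's ends

The open set $\partial B\setminus\overline\Gamma$ meets every closed hemisphere, hence every open hemisphere. By compactness, there are finitely many $e_j\in\partial B\setminus\overline\Gamma$ and $\kappa\in(0,1)$ such that
$$\max_j\,x\cdot e_j\ge\kappa|x|\qquad\text{for all }x. \tag{12}$$
Fix a small $\eta>0$ so that the caps $\{y\in\partial B:|y-e_j|\le\eta\}$ miss $\overline\Gamma$. Then fix $\epsilon>0$ much smaller than $\eta$. For each $j$ we define two *tubes* $I\times Y$, with coordinates $(s,y)$.

* A cone: $x=(1-s)y$, with $I=[0,1-\epsilon]$ and $Y=\{y\in\partial B:|y-e_j|<\eta\}$.
* A cylinder: $x=(s-\frac14)e_j+y$, with $I=[\frac14-\kappa\epsilon,\frac34]$ and $Y=\{y\perp e_j:|y|<\epsilon\}$.

In each tube $s$ is comparable to $\rho$. Let $U$ be the union of the interiors of the tubes relative to $\overline B$. Then $\overline U\cap\overline\Gamma=\emptyset$.

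An *end* of a tube is a set $\{s_*\}\times\overline Y$, where $s_*\ne0$ is an endpoint of $I$. We claim that every end lies in $U\cap B$.

The outer end of a cylinder lies inside the corresponding cone. A point $x$ of any other end satisfies $0<|x|^2\le(1+\kappa^2)\epsilon^2$. Choose $j$ as in (12). Then $0<x\cdot e_j<\frac12$, and the squared distance from $x$ to $\mathbb Re_j$ is at most
$$(1-\kappa^2)|x|^2\le(1-\kappa^4)\epsilon^2<\epsilon^2.$$
So $x$ is interior to the $j$th cylinder, which proves the claim.

Consequently we can enlarge each $I$ slightly, past its nonzero endpoints, to a compact interval $I'\subset[0,1)$ such that
$$K'=\bigcup_{\text{tubes}}\overline{I'\setminus I}\times\overline Y\subset U\cap B .$$
Choose $\zeta\in C^\infty([0,1))$ supported in $I'$ and equal to $1$ near $I$. Put
$$Y_k=\{y\in Y:\operatorname{dist}(y,\partial Y)\ge1/k\},\qquad K_k=\bigcup_{\text{tubes}}I\times Y_k .$$
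For $k_0$ large we have $K'\subset K_{k_0}$. Hence $I'\times Y_k\subset K_k$ for $k\ge k_0$. Finally, choose cutoffs $\chi_k(y)$ equal to $1$ near $Y_k$ and supported in $Y_{k+1}$, with $|\partial^\beta\chi_k|\le C_\beta k^{2|\beta|}$.

### Step 2: quasimodes in a tube

In tube coordinates, $\Delta(\sigma v)=\sigma(\partial_s^2+Q)v$. In a cylinder, $\sigma=1$ and $Q=\Delta_Y$. In a cone,
$$\sigma=(1-s)^{-(n-1)/2},\qquad Q=(1-s)^{-2}\big(\Delta_Y-\tfrac14(n-1)(n-3)\big).$$

Let $\mathcal P$ be the space of affine functions of $y$ for a cylinder, and the space of linear functions restricted to the sphere for a cone. In both cases $\dim\mathcal P=n$, and $Qp=q(s)p$ for all $p\in\mathcal P$, with one smooth function $q$. Moreover, $p\mapsto(p(y),\nabla_Yp(y))$ is an isomorphism for each $y\in\overline Y$.

Let $p$ run through a fixed basis of $\mathcal P$. Let $\mu$ be one of $\mu_0=\lambda_k$ and $\mu_1=(\lambda_k^2+1)^{1/2}$. For $0\le s\le\max I'$ define
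$$v_0=\chi_kp\sin\mu s,\qquad v_{j+1}(s,y)=-\frac1\mu\int_0^s\sin\big(\mu(s-r)\big)(Qv_j)(r,y)\,dr .$$
These functions are supported in $\{y\in Y_{k+1}\}$, and
$$(\partial_s^2+Q+\mu^2)\sum_{j\le N}v_j=Qv_N. \tag{13}$$

Put $h=s/\lambda_k$. Rescaling the integral to $[0,1]$ shows by induction that $v_j=h^jg_j$, where
$$|\partial_s^a\partial_y^\beta g_j|\le C_{j,a,\beta}\,k^{4j+2|\beta|}\lambda_k^a .$$
Powers of $k$ are $O(\lambda_k)$, and both $\lambda_k$ and $1/s$ are at most $1/h$. Hence
$$|\partial^\alpha v_j|\le C_{j,\alpha}h^{j-1-|\alpha|}.$$

We sum the $v_j$ by Borel's method. Take $\theta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. The function $\theta(T_jh)v_j$ satisfies the last bound with constants independent of $T_j\ge1$, and it is supported in $\{h\le1/T_j\}$. So we can choose $T_j$, independent of $k$, $\mu$ and $p$, such that
$$|\partial^\alpha(\theta(T_jh)v_j)|\le2^{-j}h^{j-2-|\alpha|}\qquad\text{for }|\alpha|\le j .$$
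Then $v=v_0+\sum_{j\ge1}\theta(T_jh)v_j$ satisfies
$$\partial^\alpha\Big(v-\sum_{j\le N}v_j\Big)=O(h^{N-1-|\alpha|})\qquad\text{for }N\ge|\alpha|. \tag{14}$$
Thus $v$ is smooth and moderate, and vanishes at $s=0$. By (13) and (14), $(\partial_s^2+Q+\mu^2)v$ is negligible on $I'\times Y$.

Put $F=\zeta\sigma v$, extended by zero. It is moderate, supported in $K_{k+1}$, and zero on $\partial B$. Moreover,
$$G:=(\Delta+\mu^2)F=\zeta\sigma(\partial_s^2+Q+\mu^2)v+\sigma(2\zeta'\partial_sv+\zeta''v). \tag{15}$$
The first term is negligible. The second is moderate and supported in $K'$.

### Step 3: the determinant condition

For $y$ near $Y_k$ we have $\chi_k=1$. There the function $v$ of frequency $\mu_l$ equals $p(y)Z_l(s)$, with $Z_l$ independent of $p$. No powers of $k$ occur in the bounds for $g_j$ in this region. Since $\mu_1-\mu_0\le1/\lambda_k$, (13) and (14) give, for $l=0,1$,
$$Z_l=\sin\lambda_ks+O(h),\qquad Z_l'=O(\lambda_k),\qquad Z_l''+(q+\mu_l^2)Z_l=O(h^2).$$
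The Wronskian $W=Z_0'Z_1-Z_0Z_1'$ vanishes at $s=0$. Because $\mu_1^2-\mu_0^2=1$,
$$W'=Z_0Z_1+O(h^2)\ge\tfrac12\sin^2\lambda_ks-Cs^2\lambda_k^{-2}.$$
Also $\int_0^s\sin^2(\lambda_kr)\,dr\ge cs\min(1,\lambda_ks)^2\ge cs^3$. After increasing $k_0$, we obtain $W\ge cs^3$. At each $s$, one of $Z_0,Z_1$, call it $Z_*$, therefore satisfies $|Z_*|\ge cs^3/\lambda_k$.

Fix $(s,y)\in I\times Y_k$. Choose a basis $p_0,\dots,p_{n-1}$ of $\mathcal P$ whose first jets at $y$ form the standard basis, with $p_0(y)=1$. The first jets in $(s,y)$ of
$$p_0Z_0,\quad p_0Z_1,\quad p_1Z_*,\ \dots,\ p_{n-1}Z_*$$
have determinant $\pm WZ_*^{n-1}$. Its modulus is at least $c(s/\lambda_k)^{3n}$. Multiplying by $\sigma$, changing coordinates and returning to the fixed basis of $\mathcal P$ change the largest minor only by bounded factors. So (d) of Lemma 6 holds, with $i$ enumerating the choices of tube, $p$ and $\mu$.

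### Step 4: conclusion

Fix $\omega\in C_c^\infty(\mathbb R)$ equal to $t^4/24$ near $0$. For each quasimode $F$ put
$$u_F=\frac{1-\cos\mu t}{\mu^2}F+\omega(t)G .$$
This function has zero Cauchy and Dirichlet data, and
$$(\partial_t^2-\Delta)u_F=F+\Big(\omega''-\frac{1-\cos\mu t}{\mu^2}\Big)G-\omega\Delta G .$$
The error is $O(t^4)$ at $t=0$. Splitting $G$ as in (15) writes it as $E+E'$, with (a)–(c) satisfied. Lemma 6 now gives $f$, $u$ and $R$. The function $u$ is supported over $\overline U$, which misses $\overline\Gamma$.

It remains to give an example with GCC. Perturb the vertices of a regular inscribed simplex, within the sphere, so that all mutual distances are distinct. The origin remains interior to their convex hull, and no two are antipodal. Let $\Gamma$ be the complement of sufficiently small closed caps about these $n+1$ points. Then $\overline\Gamma$ contains no closed hemisphere.

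Suppose three consecutive reflection points $z_0,z_1,z_2$ of a billiard path lie in the caps. Since $|z_0-z_1|=|z_1-z_2|$, the points $z_0$ and $z_2$ lie in the same cap. So the angular step is close to $0$ or to $\pi$. The second case would require antipodal caps. In the first case the reflection points cross a single cap and reach $\Gamma$ after a short time, as gliding rays also do.

Every other ray avoiding $\Gamma$ has at most two reflections. Hence $L\le6$, and GCC holds. ∎

## 7. Proof of Theorem 3

After a translation and a parabolic scaling, we may assume $B\subset\Omega$. For $k\ge3$ let $K_k=\{|x|\le\frac12-\frac1k\}$. Choose cutoffs $\chi_k$ and $\tilde\chi_k$ supported in $K_{k+1}$, whose derivatives of order $j$ are $O(k^{2j})$. We require that $\chi_k=1$ near $K_k$, and that $\tilde\chi_k=1$ within distance $ck^{-2}$ of $\operatorname{supp}\chi_k$.

Let $F_{k,i}$ run through the functions $\chi_kpg$, where
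$$p\in\{1,x_1,\dots,x_n\},\qquad g\in\{\cos\lambda_kx_1,\ \sin\lambda_kx_1\}.$$
The first jets of $g,x_1g,\dots,x_ng$ have determinant $g^{n+1}$. At every point one choice of $g$ has $|g|\ge2^{-1/2}$. So (d) holds.

For each such $F$, using the heat semigroup on $\mathbb R^n$, put
$$u_F=\tilde\chi_k\int_0^te^{r\Delta}F\,dr,\qquad E_F=-[\Delta,\tilde\chi_k]\int_0^te^{r\Delta}F\,dr .$$
Then $u_F$ is moderate, $u_F(\cdot,0)=0$, and $(\partial_t-\Delta)u_F=F+E_F$. The commutator is supported at distance at least $ck^{-2}$ from $\operatorname{supp}F$. In particular, $E_F$ vanishes to infinite order at $t=0$.

To see that $E_F$ is negligible, we estimate any derivative of $e^{r\Delta}F$ on the support of the commutator.

* For $r\le\lambda_k^{-1}$, the heat kernel bounds it by $C\lambda_k^N\exp(-c\lambda_kk^{-4})$ for some $N$.
* For $r\ge\lambda_k^{-1}$, use the Fourier transform. On $|\xi|\le\lambda_k/2$, integration by parts gives $\widehat F(\xi)=O(\lambda_k^{-N})$ for every $N$. On $|\xi|\ge\lambda_k/2$, we have $|\widehat F|\le C$ and $e^{-r|\xi|^2}\le e^{-|\xi|/2}$.

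In both ranges the derivative is $O(\lambda_k^{-N})$ for every $N$. Since $t\le T$, and $\rho\ge\frac12$ on the supports, $E_F$ is negligible.

Apply Lemma 6 with $m=1$ and $E'=0$. The resulting $u$, $f$ and $R-1$ vanish for $|x|\ge\frac12$. Extending them by zero to $\Omega$ proves the theorem. ∎
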